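\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=27mm]{geometry}

\newcommand{\F}{\operatorname{F}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OOO}{\mathscr O}
\newcommand{\EEE}{\mathscr E}
\newcommand{\FFF}{\mathscr F}
\newcommand{\BBB}{\mathbf B}
\newcommand{\type}[1]{$\mathrm{(#1)}$}
\renewcommand{\emptyset}{\varnothing}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}
\newtheorem{mtheorem}[theorem]{}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}

\begin{document}

\title{On birational involutions of threefolds with a large fixed surface}
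\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be a birational selfmap of finite order $n\ge2$ of a rationally connected threefold which fixes a non-uniruled surface pointwise. Suppose that $\tau$ is not conjugate to an action on a conic bundle or a del Pezzo fibration. We prove that if the surface has $p_g\ge26$ or $K^2\ge83$, then $\tau$ is the Galois involution of a double cover of one of sixteen weighted projective spaces. This gives the sharp bounds $p_g\le56$ and $K^2\le200$. We also obtain the sharp bound $n\le66$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. The conjugacy problem for elements of finite order in the Cremona group $\Cr_m(\CC)=\Bir(\PP^m)$ is naturally studied for all rationally connected varieties $Y$ at once. An element $\tau\in\Bir(Y)$ of finite order $n\ge2$ acts biregularly on some smooth projective model. At most one divisorial component of its fixed locus is not uniruled. Following \cite{Pr}, we denote this component by $\F(\tau)$. Its birational type is a conjugacy invariant.

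For surfaces, the classification of involutions has the following form.

\begin{mtheorem}{\bf Theorem \cite{BB}.}
An involution $\tau\in\Cr_2(\CC)$ with $\F(\tau)\ne\emptyset$ is conjugate to a de Jonqui\`eres, Geiser or Bertini involution. In the last two cases it is the Galois involution of a double cover of $\PP^2$ or $\PP(1,1,2)$, and $\F(\tau)$ has genus $3$ or $4$.
\end{mtheorem}

In dimension three Prokhorov \cite[Theorem 1.2]{Pr} divided the involutions with $\F(\tau)\ne\emptyset$ into four classes: actions on conic bundles \type{C}, on del Pezzo fibrations \type{D}, on five types of Gorenstein Fano threefolds \type{F^c}, and on non-Gorenstein Fano threefolds with $\dim|-K_X|\le2$ \type{F^q}. In the last class neither the threefolds nor the surfaces $\F(\tau)$ are described there. The overlaps between the classes are left open as well.

We make the class \type{F^q} explicit as soon as $\F(\tau)$ is large, and we allow $\tau$ to have any finite order. Write $p_g(\tau)$ and $K^2(\tau)$ for the invariants of the minimal model of $\F(\tau)$.

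\begin{mtheorem}{\bf Theorem.}\label{main}
Let $Y$ be a rationally connected threefold and let $\tau\in\Bir(Y)$ have finite order $n\ge2$, with $\F(\tau)\ne\emptyset$. Then $n\le66$, and $\tau$ is conjugate to an action on a threefold $X$ from the following list.
\begin{enumerate}
\item[\type{C}] $n=2$, $X$ is a conic bundle $\sum_{i=0}^2\phi_i(u_1,u_2)x_i^2=0$, and $\tau\colon x_0\mapsto-x_0$.

\item[\type{D}] $X$ is a del Pezzo fibration of degree $d$ over $\PP^1$. The action on the base is trivial, and on a general fiber $\tau$ is
\begin{enumerate}
\item the Bertini involution, $d=1$;
\item the Geiser involution, $d=2$;
\item an automorphism fixing an anticanonical elliptic curve, with $d\le4$ and $n\le6,4,3,2$ for $d=1,2,3,4$, respectively; or
\item an automorphism of order $3$ fixing a curve of genus $2$, $d=1$.
\end{enumerate}

\item[\type{F^h}] $n=2$, $X$ is a hypersurface with terminal singularities
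\[
w^2=\phi_{2a}(x_0,x_1,x_2,x_3)\quad\text{in}\quad\PP(1,a_1,a_2,a_3,a),\qquad a=a_1+a_2+a_3,
\]
$\tau\colon w\mapsto-w$, the pair $(X,\frac1a\{w=0\})$ is canonical, and $(a_1,a_2,a_3)$ is one of
\begin{gather*}
(1,2,6),\ (1,3,7),\ (1,3,8),\ (1,4,6),\ (1,4,9),\ (1,4,10),\\
(1,5,7),\ (1,5,12),\ (1,6,8),\ (1,6,14),\\
(2,3,10),\ (2,5,14),\ (3,4,14),\ (3,5,16),\ (4,5,18),\ (5,6,22).
\end{gather*}

\item[\type{F^s}] $X$ is a $G\QQ$-Fano threefold for $G=\langle\tau\rangle$, and
\[
p_g(\tau)\le25,\qquad K^2(\tau)\le82 .
\]
If $n\ge3$, then $p_g(\tau)\le24$.
\end{enumerate}
An action of type \type{F^h} is never conjugate to one of type \type{C} or \type{D}. If $p_g(\tau)\ge26$, then no two of the listed cases and subcases overlap, except possibly \type{C} and \type{D}\textup{(c)}.
\end{mtheorem}

\begin{mtheorem}{\bf Corollary.}\label{bounds}
If $\tau$ is not of type \type{C} or \type{D}, then
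\[
p_g(\tau)\le56,\qquad K^2(\tau)\le200 .
\]
Both bounds are attained, and only on hypersurfaces $X_{42}\subset\PP(1,1,6,14,21)$. If moreover $\tau$ has a $G\QQ$-Fano model with $\dim|-K_X|\le0$ \textup(case \type{F^q}\textup{(a)} of \cite{Pr}\textup), then $p_g(\tau)\le34$, and this is sharp too.
\end{mtheorem}

\begin{case}{\bf Remark.}
All sixteen families occur, and the involutions of two quasi-smooth members are conjugate only if the members are equivariantly isomorphic. The bounds $n\le66$, $p_g(\tau)\le25$ and $p_g(\tau)\le24$ in the theorem cannot be lowered. See Section \ref{sec-examples}.
\end{case}

Theorem \ref{main} is not a complete classification. We do not list the threefolds in the remaining class \type{F^s} (for $n=2$ the results of \cite{Pr} still apply to them), and we do not decide which threefolds in the list are rational.

Since \cite{Pr}, the finite abelian groups acting on rationally connected threefolds have been determined \cite{Lo1,LPZ,Lo3}. That classification puts no restriction on cyclic groups. When $\F(\tau)$ is an anticanonical K3 surface on a Fano threefold, the bound $n\le66$ follows from a theorem of Jiang and Liu; this application is pointed out in \cite[\S1]{JL}, with reference to Loginov. What we add to it is the case of all other fixed surfaces.

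Our main tool is an inequality between the Chern classes of $X/G$. It is modelled on the Kawamata--Miyaoka inequalities of \cite{Ka92,LL,JLL}. Those require at least canonical singularities, which $X/G$ need not have. We use instead that the branch surface is not uniruled. The resulting baskets are listed by hand with the packing method of Chen and Chen \cite{CC}. The equation of $X$ is then recovered from its Hilbert series, following the approach of Jiang \cite{Ji}.

Sections \ref{sec-prelim} and \ref{sec-fixed} contain preliminaries and the choice of a model. Section \ref{sec-fibr} treats fibrations. The inequality is proved in Section \ref{sec-ineq} and applied in Section \ref{sec-baskets}. Section \ref{sec-examples} gives examples, and Section \ref{sec-proof} completes the proofs.

\section{Preliminaries}\label{sec-prelim}

\begin{case}{\bf $G$-varieties.}
Throughout, $G=\langle\tau\rangle$. We use the terminology of \cite[\S2]{Pr} and the equivariant minimal model program \cite{PrMMP}. Thus a \emph{$G$-Fano-Mori fibration} $X\to Z$ has terminal $G\QQ$-factorial total space, $\dim Z<3$, $\rho(X/Z)^G=1$, and $-K_X$ relatively ample. If $Z$ is a point, $X$ is a \emph{$G\QQ$-Fano threefold}. We say that $\tau$ is of type \type{C}, resp.\ \type{D}, if it has such a model with $\dim Z=2$, resp.\ $\dim Z=1$.
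\end{case}

\begin{case}{\bf Riemann--Roch.}\label{RR}
Let $X$ be a Fano threefold with terminal singularities. Put
\[
H=-K_X,\qquad v=H^3,\qquad\gamma=H\cdot c_2(X),\qquad P_m=h^0(X,mH).
\]
The basket $\BBB$ of $X$ consists of coprime pairs $(b,r)$ with $0<b\le r/2$, standing for points $\frac1r(1,-1,b)$. The index of a point of $X$ is the largest $r$ in its local basket and is divisible by the other ones. Let $r_X$ be the least common multiple of all $r$. With a bar denoting the residue modulo $r$, set
\[
g_r(j)=\frac{r^2-1}{12r}-\frac{\bar\jmath\,(r-\bar\jmath)}{2r},\qquad
M(a)=\frac{(2a-1)\bigl(2a(a-1)v+\gamma\bigr)}{24}.
\]
Let $D\equiv(a-1)H$ be a $\QQ$-Cartier Weil divisor. Near each point we have $D\sim mH$ for some $m\ge0$ depending on the point \cite[Corollary 5.2]{Ka88}. Reid's formulas \cite[\S10]{Re} can be written as
\begin{equation}\label{eq-RR}
\gamma=24-\sum_{\BBB}\Bigl(r-\frac1r\Bigr),\qquad
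\chi(D)=M(a)+\frac12\sum_{\BBB}\sum_{j=-m}^m g_r(jb).
\end{equation}
For $a>0$ we have $\chi(D)=h^0(D)$ by Kawamata--Viehweg vanishing.
\end{case}

\begin{mtheorem}{\bf Lemma.}\label{arith}
Assume that $\gamma>0$.
\begin{enumerate}
\item If $a>0$, then $h^0(D)\le M(a)+(24-\gamma)/5$.
\item If some $\QQ$-Cartier Weil divisor is numerically equivalent to $\frac pqH$ with $\gcd(p,q)=1$, then $r_Xv\ge q^2$.
\item If $\Cl(X)$ has an element of prime order $p$, then $\sum_{\BBB,\ p\mid r}r\ge16$.
\item $r_X\gamma<66^2$.
\end{enumerate}
\end{mtheorem}

\begin{proof}
(i) The sum of $g_r$ over a period is zero. So the inner sum in \eqref{eq-RR} is at most the sum of the positive values of $g_r$ over a period. For $0\le j\le r/2$ we have $g_r(\pm j)\le\frac1{12}(r-\frac1r)\,\psi(j/r)$, where $\psi(x)=1-6x(1-x)$ decreases on $[0,\frac12]$. As $r\le24$, it remains to note that $1+2\sum_{j=1}^5\psi(j/24)<24/5$ and $\psi(6/24)<0$.

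(ii) There is a $\QQ$-Cartier Weil divisor $L\equiv H/q$. Since $r_XH$ is Cartier and $\Sing(X)$ is finite, $r_XH\cdot L^2$ is a positive integer.

(iii) Let $D$ be such an element. Then $\chi(D)=0$ and $\chi(D+K_X)=-\chi(-D)=0$. Subtracting the two formulas \eqref{eq-RR} gives $2=\sum\overline{mb}(r-\overline{mb})/2r$. Each term is at most $r/8$ and vanishes unless $p\mid r$.

(iv) Write $r_X=q_1\cdots q_l$, where the $q_i$ are powers of distinct primes. Then $\sum(q_i-1/q_i)\le24-\gamma$. So $l\le4$ and $\gamma+\sum q_i\le26$. The inequality of means gives $r_X\gamma\le(26/5)^5<66^2$.
\end{proof}

\begin{case}{\bf Packing \cite{CC}.}\label{packing}
If $b\ge2$, write $b=i+j$ and $r=ik+j(k+1)$, where $k=\lfloor r/b\rfloor$ and $i,j$ are coprime and positive. We say that $(b,r)$ is obtained by \emph{merging} $i$ points $(1,k)$ and $j$ points $(1,k+1)$. Undoing all mergings in $\BBB$ gives the \emph{initial basket} $\BBB^0$, which has $\sigma=\sum b$ points. Merging preserves $N=\sum r$ and decreases $\gamma$; in particular $\gamma\le24-3\sigma/2$. Formula \eqref{eq-RR} for $P_1$ reads
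\begin{equation}\label{eq-v}
v=2P_1-6+\sigma-\sum_{\BBB}\frac{b^2}r=2P_1-6+\frac\sigma2+\sum_{\BBB}\frac{b(r-2b)}{2r}.
\end{equation}
A term of the last sum is zero for $r=2$ and at least $1/6$ otherwise. Let $v^0$ be the same expression for $\BBB^0$. Each merging adds
\begin{equation}\label{eq-gain}
\frac{ij}{k(k+1)r}
\end{equation}
to it. If $n_k$ is the number of points $(1,k)$ in $\BBB^0$, then the formulas for $P_2,P_3,P_4$ give
\begin{equation}\label{eq-CC}
\begin{gathered}
\sigma=10-5P_1+P_2,\qquad n_2=5-6P_1+4P_2-P_3,\\
n_3=4-2P_1-2P_2+3P_3-P_4.
\end{gathered}
\end{equation}
We abbreviate $(1,r)$ to $r$ and $(b,r)$ to $r_b$. Exponents denote multiplicities.
\end{case}

\begin{mtheorem}{\bf Theorem.}\label{known}
\begin{enumerate}
\item \cite[Theorem 1.1]{CC} A terminal Fano threefold has $v\ge1/330$.
\item \cite[Theorem 1.1]{JL} If a Fano threefold with canonical singularities has $-K\sim_{\QQ}qL$ for a Weil divisor $L$, then $q\le66$.
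\end{enumerate}
\end{mtheorem}

\section{The locus of fixed points}\label{sec-fixed}

\begin{case}{\bf Notation.}\label{fixed}
From now on $\tau$ is as in Theorem \ref{main}, and $S$ denotes $\F(\tau)$ on any model. By \cite[3.2--3.4]{Pr}, on a terminal $G\QQ$-factorial projective model $X$ it is a normal prime divisor. It dominates the base of any $G$-Fano-Mori fibration, so $G$ acts trivially on that base.

On a smooth projective model $V$ we have $h^0(K_V)=h^1(K_V)=0$, hence $p_g(\tau)=h^0(V,K_V+S)$. On a $G\QQ$-Fano model write $S\equiv aH$. Then $K_S\equiv(a-1)H|_S$. So $a\ge1$, and
\begin{equation}\label{eq-invariants}
p_g(\tau)\le h^0(X,K_X+S),\qquad K^2(\tau)\le K_S^2=a(a-1)^2v.
\end{equation}
\end{case}

\begin{mtheorem}{\bf Proposition.}\label{model}
There are a model of $\tau$ on a $G$-Fano-Mori fibration $X\to Z$ and a number $a\ge1$ such that $(X,\frac1aS)$ is canonical and $K_X+\frac1aS$ is numerically trivial over $Z$.
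\end{mtheorem}

\begin{proof}
Start with a smooth projective model $V$. For $0\le c\le1$ the pair $(V,cS)$ is canonical, because $S$ is smooth. The equivariant $(K_V+cS)$-MMP never contracts the non-uniruled surface $S$. Discrepancies do not decrease in this program, and they strictly increase over the modified locus. So the pair stays canonical and the variety stays terminal.

Suppose that $K_V+S$ is not pseudo-effective. Then the program with $c=1$ ends with a fibration $X\to Z$ on which $-(K_X+S)$ is relatively ample. If $\dim Z\le1$, then $S$ is uniruled by adjunction. If $\dim Z=2$, then $S$ is birational to the rational surface $Z$. Both are impossible.

Hence the least $\lambda$ for which $K_V+\lambda S$ is pseudo-effective lies in $(0,1]$. Run the program with $c=\lambda$ to make $K+\lambda S$ nef. Then run the $K$-MMP with scaling of $\lambda S$. For $c<\lambda$ the divisor $K+cS$ is never pseudo-effective, so all these steps are $(K+\lambda S)$-trivial. They end with the required fibration, with $a=1/\lambda$.
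\end{proof}

\section{Conic bundles and del Pezzo fibrations}\label{sec-fibr}

\begin{mtheorem}{\bf Proposition.}\label{fibrations}
Let $X\to Z$ be a $G$-Fano-Mori fibration with $\dim Z>0$. Then $\tau$ is as in case \type{C} or \type{D} of Theorem \textup{\ref{main}}. On a general fiber, $S\equiv-a'K_X$ with $a'\le3$.
\end{mtheorem}

\begin{proof}
Let $\dim Z=2$. Since $S$ is not rational, it contains both fixed points of a general fiber. The multipliers of $\tau$ at these points are mutually inverse, and both equal the eigenvalue of $\tau$ on the normal bundle of $S$. So $n=2$ and $a'=1$. The equation is given by \cite[Lemma 4.2]{Pr}.

Let $\dim Z=1$ and let $W$ be a general fiber. The curve $C=S\cap W\equiv-a'K_W$ is smooth and ample, hence irreducible, and it has genus $g\ge1$.

Suppose that $g\ge2$. Then $K_W+C$ is ample. It is not very ample, because $\tau$ acts trivially on $H^0(K_W+C)\simeq H^0(K_C)$. Therefore $(d,a')=(1,3)$, $(2,2)$ or $(1,2)$. In the first two cases $|K_W+C|$ defines the Bertini or the Geiser double cover. In the third case $g=2$, and $\tau$ preserves a general anticanonical curve. It fixes the base point and two further points on this curve, so $n\le3$. If $n=2$, then $\tau$ is the Bertini involution, for which $a'=3$. Thus $n=3$.

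Suppose that $g=1$, so $C=\{s=0\}\in|-K_W|$. We can let $G$ act on the anticanonical ring of $W$ so that it acts trivially on the quotient by $s$ and faithfully on $\CC s$. This quotient is the section ring of $-K_W|_C$. Its relations have degree $6,4,3,2$ for $d=1$, $d=2$, $d=3$, $d\ge4$, respectively. Lift its generators and relations to invariant ones. Since $W$ is not a cone, $s$ occurs in some relation, and it can occur only through $s^n$. This bounds $n$. Finally, $d\le4$ for $n=2$ by \cite[Lemma 5.2.1]{Pr}.
\end{proof}

\begin{mtheorem}{\bf Corollary.}\label{NF}
Let $X$ be a $G\QQ$-Fano model with $S\equiv aH$ and $(X,\frac1aS)$ canonical.
\begin{enumerate}
\item If $a>3$, then $\tau$ is not of type \type{C} or \type{D}.
\item If $(X,\frac1aS)$ is terminal, then any equivariant birational map to another such model $(X',\frac1{a'}S)$ is an isomorphism.
\end{enumerate}
\end{mtheorem}

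\begin{proof}
This is the usual Noether--Fano argument. On an equivariant resolution $V$ we have $K_V+\frac1aS\equiv E$, with $E$ effective and exceptional over $X$. So $K+\frac1aS$ is pseudo-effective on every model, and (i) follows from Proposition \ref{fibrations}.

In (ii) we get $a=a'$ in the same way. On a common resolution $E\equiv E'$, so $E=E'$ by the negativity lemma. Thus every divisor exceptional over $X$ is exceptional over $X'$. Both invariant class groups have rank one, so the map is an isomorphism in codimension one. It therefore identifies the anticanonical rings.
\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{overlap}
Let $\tau$ be of type \type{D} with $p_g(\tau)\ge26$. Then the pencil of del Pezzo surfaces does not depend on the model. If $\tau$ is also of type \type{C}, then it belongs to \type{D}\textup{(c)}.
\end{mtheorem}

\begin{proof}
Let $X\to\PP^1$ be a model of type \type{D}, and let $X'\to Z'$ be a model of type \type{C} or \type{D}. Take a common resolution $V$ and a general fiber $W$ of $V\to\PP^1$. We have $h^0(W,K_W+S|_W)=g\le4$. So $K_V+S-6W$ is linearly equivalent to an effective divisor.

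Let $\Gamma\subset X'$ be a general fiber if $\dim Z'=2$, and a general member of $|-2K|$ on a general fiber if $\dim Z'=1$. By the proof of Proposition \ref{fibrations}, $(K_{X'}+S)\cdot\Gamma\le4$. So the transform of $W$ has degree zero on $\Gamma$. Hence a general fiber of $X'\to Z'$ lies in a member of the pencil $|W|$. This proves the first assertion.

If $\dim Z'=2$, then $W$ is covered by curves on which $K_W+S|_W$ has degree zero. For $g\ge2$ this divisor is big, so $g=1$.
\end{proof}

\section{Fano threefolds: an inequality between Chern classes}\label{sec-ineq}

\begin{case}{\bf Assumptions.}\label{assume}
Let $X$ be any $G\QQ$-Fano model of $\tau$, with $S\equiv aH$. Assume that $\tau$ is not of type \type{C} or \type{D}. Let $\pi\colon X\to Q=X/G$ be the quotient and let $B=\pi(S)$. Then $Q$ is $\QQ$-factorial of Picard number one, and $\pi^*B=nS$.

The surface $S$ is the only ramification divisor of $\pi$. Indeed, another one would meet the ample divisor $S$ along a curve, hence at a smooth point of $X$. But at such a point the fixed locus of each element of $G$ is smooth.
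\end{case}

\begin{mtheorem}{\bf Lemma.}\label{foliation}
Let $\FFF\subset T_Q$ be a saturated subsheaf of rank one with $\pi^*c_1(\FFF)\equiv\mu H$. Then $\mu\le na/2$. If $n=2$, then $\mu\le2a/3$.
\end{mtheorem}

\begin{proof}
We may assume that $\mu>0$. Then $\FFF$ is ample on a general complete intersection curve. By the Bogomolov--McQuillan theorem \cite{BM,KST}, its general leaves are rational curves. Choose a resolution $\nu\colon\tilde Q\to Q$ and a morphism $h\colon\tilde Q\to T$ onto a smooth surface whose general fiber $C\simeq\PP^1$ is a leaf. The surface $T$ is rational.

Let $\Sigma\subset C$ be the set of points lying on $\nu$-exceptional divisors. It is non-empty. Otherwise the preimage of a general curve in $T$ would give a non-zero effective divisor on $Q$ disjoint from $\nu(C)$. We claim that
\begin{equation}\label{eq-leaf}
\nu^*c_1(\FFF)\cdot C\le2-\#\Sigma
\end{equation}
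(compare the log leaves of \cite{AD}).

Outside $\Sigma$ the map $\nu$ is a local isomorphism, and $\FFF$ restricts to $T_C$. Let $p\in\Sigma$ lie on an exceptional divisor $E$. Since $C$ is general, $E\to T$ is finite near $p$, while the fiber of $\nu|_E$ through $p$ has positive dimension. So the closures of infinitely many leaves pass through $\nu(p)$. On the local index one cover of $\FFF$ at $\nu(p)$, the foliation is generated by a semi-invariant vector field $\partial$. Its flow preserves all branches of these leaves, so it fixes their common point. Hence on the normalization of each branch $\partial$ is a holomorphic multiple of $t\,\partial/\partial t$, where $t$ is a local parameter. The latter field changes only by a constant under $t\mapsto t^e$. So for divisible $m$ we obtain a non-zero map
\[
\nu^*\FFF^{[m]}|_C\longrightarrow T_C(-\Sigma)^{\otimes m}.
\]
This proves \eqref{eq-leaf}. It follows that $\#\Sigma=1$ and $\nu^*c_1(\FFF)\cdot C\le1$.

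The transform $\tilde B$ of $B$ is birational to $S$, so it is not uniruled. It therefore dominates $T$, with some degree $k\ge2$. Since $\nu^*B\cdot C\ge k$ and $c_1(\FFF)\equiv\frac\mu{na}B$, we get $\mu\le na/k$.

Suppose that $n=k=2$. The double cover of $C$ induced by $\pi$ is branched at the two points of $\tilde B\cap C$. Its only other possible branch point is the point of $\Sigma$, which is excluded by parity. So $X\dashrightarrow T$ is an equivariant fibration into rational curves. The relative MMP shows that $\tau$ is of type \type{C}, a contradiction.
\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{inequality}
Under the assumptions \textup{\ref{assume}},
\[
\frac\gamma v\ge\frac{a(11a-3)}9\quad\text{if } n=2,\qquad
\frac\gamma v\ge\frac{n^2a^2}4+\frac{n-2}2\,a(a-1)\quad\text{if } n\ge3.
\]
\end{mtheorem}

\begin{proof}
Let $\EEE=(\pi^*T_Q)^{\vee\vee}$. On the smooth locus of $X$, both $T_X$ and $\EEE$ contain $T_X(-\log S)$, with quotients $\OOO_S(S)$ and $\OOO_{nS}(nS)$, respectively. So $c(\EEE)=c(T_X)(1+nS)/(1+S)$ there. Since $\Sing(X)$ is finite, this gives
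\begin{equation}\label{eq-chern}
c_1(\EEE)\equiv cH,\quad c=1+(n-1)a,\qquad H\cdot c_2(\EEE)=\gamma-(n-1)a(a-1)v.
\end{equation}

The Harder--Narasimhan filtration of $\EEE$ with respect to $H$ is $G$-invariant. So a graded piece of rank $k$ has $\QQ$-Cartier determinant, numerically equivalent to $k\mu H$ for some $\mu$. Repeating each $\mu$ exactly $k$ times, we get numbers $\mu_1\ge\mu_2\ge\mu_3$ with sum $c$. Restrict to a general surface in $|mH|$, with $m$ large and divisible. The pieces remain semistable, and Bogomolov's inequality for them gives
\[
H\cdot c_2(\EEE)\ge ev,\qquad e=\mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3.
\]

We have $\mu_3\ge0$. Otherwise the last piece has rank $k\le2$, and the dual of its determinant is an ample $\QQ$-Cartier subsheaf of $\Omega_X^{[k]}$. This contradicts the Bogomolov--Sommese theorem \cite[Theorem 7.2]{GKKP}, by which such a subsheaf has Iitaka dimension at most $k$.

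Put $\beta=2a/3$ if $n=2$, and $\beta=na/2$ if $n\ge3$. If $\mu_1\le c/2$, then $2e=c^2-\sum\mu_i^2\ge c^2-\mu_1c$, so $e\ge c^2/4\ge\beta(c-\beta)$. If $\mu_1>c/2$, then the first piece has rank one. It descends to a saturated subsheaf of $T_Q$, so $\mu_1\le\beta$ by Lemma \ref{foliation}. Then again $e\ge\mu_1(c-\mu_1)\ge\beta(c-\beta)$. Now substitute into \eqref{eq-chern}.
\end{proof}

\section{Fano threefolds: the baskets}\label{sec-baskets}

\begin{case}{\bf Assumptions.}\label{large}
In addition to \ref{assume}, assume that
\[
p_g(\tau)\ge26,\quad\text{or}\quad K^2(\tau)\ge83,\quad\text{or}\quad n\ge3\ \text{ and }\ p_g(\tau)\ge25.
\]
Put $\alpha=a$ if $n=2$, and $\alpha=3a/2$ if $n\ge3$. In both cases Proposition \ref{inequality} gives
\begin{equation}\label{eq-alpha}
\alpha(11\alpha-3)\le9\gamma/v.
\end{equation}
In particular $\gamma>0$. Let $A$ be the largest integer with $A(11A-3)\le9\gamma/v$.
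\end{case}

\begin{mtheorem}{\bf Lemma.}
We have
\begin{equation}\label{eq-f}
v<f(\gamma):=\frac{\gamma^3}{(106+4\gamma/3)^2}.
\end{equation}
\end{mtheorem}

\begin{proof}
Put $y=\alpha-\frac16$. By \eqref{eq-alpha}, $\alpha(\alpha-1)v<y^2v<\frac9{11}\gamma$. So it suffices to show that $y\gamma>96+1.24\gamma$.

If $p_g(\tau)\ge26$, then $M(\alpha)\ge M(a)\ge(106+\gamma)/5$ by \eqref{eq-invariants} and Lemma \ref{arith}(i). If $n\ge3$ and $p_g(\tau)\ge25$, the same lower bound for $M(\alpha)$ holds, because $M(\alpha)\ge\frac32M(a)$. On the other hand, $M(\alpha)<\frac{29}{132}(y-\frac13)\gamma$. This gives the claim.

If $K^2(\tau)\ge83$, then $\alpha(\alpha-1)^2v\ge83$. Since $\gamma\le24$, this forces $\alpha>5$. Then $\alpha(\alpha-1)^2<y^2(y-\frac54)$, and so $(y-\frac54)\gamma>101$.
\end{proof}

\begin{table}[ht]
\caption{}\label{T1}
\small
\begin{tabular}{l|l|c|c|c|c}
$(a_1,a_2,a_3)$&$\BBB$&$v$&$\gamma/v$&$A$&$P_{A-1}$\\\hline
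$(1,2,6)$&$2^3,3$&$1/6$&101&9&29\\
$(1,3,8)$&$3^2,4$&$1/12$&179&12&35\\
$(1,4,10)$&$2,4,5$&$1/20$&279&15&42\\
$(1,5,12)$&$5_2,6$&$1/30$&401&18&49\\
$(1,6,14)$&$2,3,7$&$1/42$&545&21&56\\
$(2,3,10)$&$2^3,3^2,5_2$&$1/30$&281&15&28\\
$(2,5,14)$&$2^3,5,7_3$&$1/70$&549&21&34\\
$(3,4,14)$&$2,3^2,4,7_2$&$1/84$&551&21&28\\
$(3,5,16)$&$3^2,5,8_3$&$1/120$&719&24&29\\
$(4,5,18)$&$2,4,5_2,9_2$&$1/180$&911&27&28\\
$(5,6,22)$&$2,3,5_2,11_2$&$1/330$&1361&33&28\\\hline
$(1,3,7)$&$3,7_2$&$2/21$&152&11&31\\
$(1,4,6)$&$2,4,6$&$1/12$&155&11&27\\
$(1,4,9)$&$2,9_2$&$1/18$&245&14&38\\
$(1,5,7)$&$5_2,7$&$2/35$&216&13&31\\
$(1,6,8)$&$2,3,8$&$1/24$&287&15&35
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{}\label{T2}
\small
\begin{tabular}{l|c|c|c|c||l|c|c|c|c}
$\BBB$&$v$&$\gamma/v$&$A$&$P_{A-1}$&$\BBB$&$v$&$\gamma/v$&$A$&$P_{A-1}$\\\hline
$2$&$1/2$&45&6&24&$10_3$&$1/10$&141&10&25\\
$2^2,5_2$&$1/5$&81&8&24&$2^5,3,7$&$1/42$&293&15&21\\
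$2,7_3$&$3/14$&73&7&18&$2^2,5,9_4$&$1/45$&329&16&23\\
$2,3,9$&$1/18$&197&12&25&$2^2,3^2,7_3$&$1/21$&185&12&20\\
$2,3,10$&$1/15$&149&11&22&$2^3,3,8_3$&$1/24$&215&13&23\\
$2,4,7$&$3/28$&111&9&20&$2^3,11_4$&$1/22$&189&12&20\\
$2,5^2$&$1/10$&129&10&24&$3,5,11_4$&$2/165$&464&19&21\\
$3^2,5$&$2/15$&104&9&23&$2,3^2,11_3$&$1/66$&413&18&22\\
$3,4^2$&$1/6$&83&8&20&$2,3,4,10_3$&$1/60$&371&17&21\\
$5_2,8$&$3/40$&151&11&25&$2,5_2,13_3$&$1/130$&621&22&21
\end{tabular}
\end{table}

\begin{mtheorem}{\bf Lemma.}\label{list}
The pair $(\BBB,v)$ appears in Table \textup{\ref{T1}} or Table \textup{\ref{T2}}.
\end{mtheorem}

The columns $\gamma/v$, $A$ and $P_{A-1}$ are computed from \eqref{eq-RR}. In Table \ref{T1} we have $A=a_1+a_2+a_3$, and $\BBB$ and $v=2/(a_1a_2a_3)$ are the invariants of a general hypersurface $X_{2A}\subset\PP(1,a_1,a_2,a_3,A)$; see \cite[16.6]{IF}.

\begin{proof}
The function $f$ is increasing. We use the following strict upper bounds for it:
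\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccccc}
\gamma&24&22&17&12&10&9&7.4&7&6.2&6&5.3&5&4\\\hline
f&\frac34&\frac23&\frac3{10}&\frac16&\frac1{14}&\frac1{19}&\frac1{33}&\frac1{38}&\frac1{54}&\frac1{60}&\frac1{85}&\frac1{101}&\frac1{193}
\end{array}
\]
Since $f(3.3)<1/330$, Theorem \ref{known}(i) gives $\gamma>3.3$. We use \ref{packing} throughout.

\smallskip\noindent
\emph{Case $P_1\ge3$.} Here $v=2P_1-6+\sum b(r-b)/r<3/4$. So $P_1=3$ and $\BBB=\{2\}$ or $\{3\}$. The second basket violates \eqref{eq-f}.

\smallskip\noindent
\emph{Case $P_1=2$.} Here $\sigma=P_2\ge3$. If $\sigma\ge5$, then $v\ge1/2$ and $\gamma<17$, which is impossible.

If $\sigma=4$, then $\gamma<17$ and $v=\sum b(r-2b)/2r<3/10$. So exactly one point has $r>2$, and it is $3$, $5_2$, $7_3$, $9_4$ or $4$. The last two choices violate \eqref{eq-f}.

If $\sigma=3$, then $v=1-\sum b^2/r$. Increasing an index increases $v$ and decreases $\gamma$. The baskets
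\begin{gather*}
\{2,3,11\},\ \{2,4,8\},\ \{2,5,6\},\ \{3^2,6\},\ \{3,4,5\},\ \{4^3\},\\
\{5_2,9\},\ \{7_2,4\},\ \{9_2,3\},\ \{11_2,2\},\ \{11_3\}
\end{gather*}
violate \eqref{eq-f}, and so do all baskets obtained from them by increasing indices. The seventeen remaining baskets with $v>0$ are in the tables.

\smallskip\noindent
\emph{Case $P_1=1$.} Here $\sigma=5+P_2\ge6$. If $\sigma\ge8$, then $v\ge1/6$ and $\gamma\le12$, which is impossible. From $\sum b^2/r<\sigma-4$ and the Cauchy--Schwarz inequality we get
\[
N>\frac{\sigma^2}{\sigma-4},\qquad\gamma<20+\sigma-N.
\]

Let $\sigma=7$. Then $\gamma<10$, so $v^0\le v<1/14$. Since $v>0$, at least two entries of $\BBB^0$ exceed $2$. So $\BBB^0$ is $\{2^5,4^2\}$, $\{2^5,4,5\}$, $\{2^5,3,r\}$ or $\{2^4,3^3\}$. The first gives $v=0$. The second gives $v\ge1/20>f(8)>f(\gamma)$.

For $\{2^5,3,r\}$ we have $v^0=\frac16-\frac1r$, and merging the entry $3$ with $i$ twos adds $i/(12i+18)$. If $r\le4$, all mergings leave $v<0$. If $r=5$, then $i\ge2$, and $i\ge4$ gives $v\ge3/110$ and $\gamma<7$. If $r=6$, then $v\ge1/30$ and $\gamma<7.4$. If $r\ge7$, then $\gamma<7$, which leaves only $r=7$ with no merging. We are left with $\{2^3,5,7_3\}$, $\{2^2,5,9_4\}$ and $\{2^5,3,7\}$.

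For $\{2^4,3^3\}$ we have $v^0=0$. A single merged point $5_2$, $7_3$, $8_3$ or $11_4$ gives a basket in the tables. All other mergings give $v\ge1/18$ and $\gamma<9$.

Let $\sigma=6$. Then $N=19,20,21$ or $22$, and accordingly
\begin{equation}\label{eq-six}
v^0\le v<\tfrac1{38},\ \tfrac1{60},\ \tfrac1{101}\ \text{ or }\ \tfrac1{193}.
\end{equation}
Since $P_4\ge P_3\ge1$, \eqref{eq-CC} gives $n_2\le2$ and $n_3\le6-2n_2$. These conditions leave fifteen initial baskets. For each of them we list, using \eqref{eq-gain}, all positive values of $v$ that satisfy \eqref{eq-six}:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l||l|c|l}
\BBB^0&v^0&v&\BBB^0&v^0&v\\\hline
2,3^4,5&-\frac1{30}&\frac1{120},\frac2{165},\frac1{70}^*&2^2,4^4&0&\\
2,3^3,4^2&0&\frac1{84},\frac1{66},\frac1{60},\frac1{52}^*,\frac1{42}^*&2^2,3^2,4,7&-\frac5{84}&\frac1{140}^*\\
2^2,3^2,4,5&-\frac7{60}&&2^2,3^2,5,6&-\frac1{30}&\frac1{330},\frac1{120}^*\\
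2^2,3,4^3&-\frac1{12}&&2^2,3,4^2,6&0&\\
2,3^4,6&0&&2^2,3^2,4,8&-\frac1{24}&\frac1{280}^*\\
2^2,3^2,4,6&-\frac1{12}&&2^2,3^2,5,7&-\frac1{105}&\\
2^2,3^2,5^2&-\frac1{15}&&2^2,3^2,6^2&0&\\
2^2,3,4^2,5&-\frac1{30}&\frac1{180},\frac1{130},\frac1{70}^*&&&
\end{array}
\]
The starred values belong to
\begin{gather*}
\{5,14_5\},\ \{2,4,13_4\},\ \{2,3,7_2,7_2\},\ \{4^2,5,7_3\},\\
\{4,5_2,5_2,7\},\ \{2,5,6,8_3\},\ \{2,5_2,7_2,8\}.
\end{gather*}
These have $\gamma<5.3,\ 6,\ 6.2,\ 5,\ 4,\ 4,\ 3$, respectively, and violate \eqref{eq-f}. The other eight are in the tables.

\smallskip\noindent
\emph{Case $P_1=0$.} Every point satisfies $r+(7b^2-1)/r\ge5b$. This is clear for $b=1$ and follows from the inequality of means for $b\ge2$. Summing and using \eqref{eq-v} gives $\gamma<2\sigma-18$, so $\sigma\ge11$. If $\sigma\ge12$, then $v\ge1/6$ and $\gamma\le6$, which is impossible. If $\sigma=11$, then $3.3<\gamma<4$. The first of these inequalities shows that the entries of $\BBB^0$ exceeding $2$ form a part of $\{3^3\}$, $\{3,4\}$ or $\{5\}$. Now $v>0$ forces $\BBB^0=\{2^8,3^3\}$. Then $v^0=0$ and $v\ge1/30$, contradicting \eqref{eq-f}.
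\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{numerical}
Under the assumptions \textup{\ref{large}}, the pair $(\BBB,v)$ is in Table \textup{\ref{T1}} and $n=2$. Every $G$-invariant class in $\Cl(X)$ is a multiple of $H$, and $S\sim aH$ with $a_3<a\le A$.
\end{mtheorem}

\begin{proof}
In both tables $r_Xv\le3$. By Lemma \ref{arith}(ii), every invariant class is numerically an integral multiple of $H$. In particular $a$ is an integer. By \eqref{eq-alpha} we have $a\le A$, and $a\le A':=\lfloor(2A+1)/3\rfloor$ if $n\ge3$. By Lemma \ref{arith}(iii), $\Cl(X)$ is torsion free unless $\BBB=\{2,3,4,10_3\}$. Apart from this basket, invariant classes are thus multiples of $H$, and $p_g(\tau)\le P_{a-1}$.

In Table \ref{T2} we always have $A(A-1)^2v<83$, so $K^2(\tau)\le82$. For the exceptional basket, Lemma \ref{arith}(i) gives $p_g(\tau)\le M(17)+(24-\gamma)/5<25$. For the others, $p_g(\tau)\le P_{A-1}\le25$. In the three rows with $P_{A-1}=25$ we have $P_1=2$. So $P_m$ is strictly increasing, and $p_g(\tau)\le24$ if $n\ge3$. Hence Table \ref{T2} contradicts \ref{large}.

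In Table \ref{T1} the Hilbert series is that of the hypersurface:
\begin{equation}\label{eq-hilbert}
\sum P_mt^m=\frac{1+t^A}{(1-t)(1-t^{a_1})(1-t^{a_2})(1-t^{a_3})}.
\end{equation}
In each row one finds $A'\ge a_3$, $P_{A'-1}\le24$ and $A'(A'-1)^2v<83$. So \ref{large} forces $a>A'$. Therefore $n=2$ and $a>a_3$.
\end{proof}

\section{Fano threefolds: examples}\label{sec-examples}

\begin{case}{\bf Construction.}\label{construction}
Let $X$ be a quasi-smooth terminal hypersurface from the list \cite[16.6]{IF}. Suppose that its equation is invariant under $\tau\colon s\mapsto e^{2\pi i/n}s$, where $s$ is a coordinate of weight $a$. Then $\Cl(X)$ is generated by $H=\OOO_X(1)$. The fixed surface $S=\{s=0\}$ is quasi-smooth, so it has rational singularities. Hence its resolution has $p_g=P_{a-1}>0$, and $S=\F(\tau)$.

If $a>1$ and all indices $r$ of $X$ are at most $a$, then $(X,\frac1aS)$ is terminal. Indeed, the pair is locally toric, with $S$ a coordinate hyperplane. It suffices to consider weights $(w_1,w_2,w_3)$ with $0<w_i<1$. For these $\sum w_i-1\ge1/r>w_j/a$ for each $j$. So Corollary \ref{NF} applies.
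\end{case}

\begin{case}{\bf Example.}\label{ex-main}
Take a quasi-smooth member of a family in Table \ref{T1}, with $\tau\colon w\mapsto-w$. (The family $X_{66}$ is \cite[Example 6.2.1]{Pr}.) By \ref{construction}, it is of type \type{F^h} and $p_g(\tau)=P_{A-1}$. By Corollary \ref{NF}(ii), two such involutions are conjugate only if the hypersurfaces are equivariantly isomorphic. For $X_{42}\subset\PP(1,1,6,14,21)$, the only singularity of $S$ is a node. So $p_g(\tau)=56$ and $K^2(\tau)=21\cdot20^2/42=200$.
\end{case}

\begin{case}{\bf Example.}
Let $X\subset\PP(1,1,3,7,10)$ be given by $x_0w^2=x_0^{21}+x_1^{21}+x_2^7+x_3^3$, with $\tau\colon w\mapsto-w$. Then $a=10$ and $p_g(\tau)=25$. By Corollary \ref{NF}, $\tau$ is not of type \type{C}, \type{D} or \type{F^h}.
\end{case}

\begin{case}{\bf Example.}
Let $X\subset\PP(1,1,6,14,21)$ be the Fermat hypersurface of degree $42$, and let $\tau$ multiply the coordinate of weight $14$ by $e^{2\pi i/3}$. Then $n=3$ and $p_g(\tau)=24$. By Corollary \ref{NF}, $\tau$ is not of type \type{C} or \type{D}.
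\end{case}

\begin{case}{\bf Example.}
Let $X\subset\PP(1,5,6,22,33)$ be given by $w^2=x_0^{66}+x_1^{12}x_2+x_2^{11}+x_3^3$. The map $x_0\mapsto e^{2\pi i/66}x_0$ has order $66$ and fixes a K3 surface.
\end{case}

\section{Fano threefolds: the proof of the main theorem}\label{sec-proof}

For the first eleven rows of Table \ref{T1}, Jiang \cite{Ji} showed that a $\QQ$-factorial terminal Fano threefold of Picard number one with these invariants is a hypersurface. Our $X$ is only $G\QQ$-factorial, but the involution makes the argument short.

\begin{mtheorem}{\bf Proposition.}\label{hypersurface}
Under the assumptions \textup{\ref{large}}, $a=A$, the threefold $X$ is a hypersurface $w^2=\phi_{2a}(x_0,\dots,x_3)$ in $\PP(1,a_1,a_2,a_3,a)$ with weights from Table \textup{\ref{T1}}, and $\tau\colon w\mapsto-w$.
\end{mtheorem}

\begin{proof}
We use Proposition \ref{numerical}. Let $R=\bigoplus H^0(X,mH)$, and let $w\in R_a$ define $S$. Multiply the natural action of $\tau$ on $R_m$ by $(-1)^m$. Then $\tau$ acts trivially on $R/(w)$, hence on $R_m$ for $m<a$. Also $\tau w=-w$, since $w$ vanishes simply along $S$.

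By \eqref{eq-hilbert}, we can choose $x_0,x_1,x_2,x_3$ of degrees $1,a_1,a_2,a_3$ such that none of them is a polynomial in the preceding ones. They are invariant, as $a_3<a$. We claim that they are algebraically independent.

This is clear for $x_0,x_1$. Suppose that $x_2$ is algebraic over $\CC(x_0,x_1)$. Then $|a_2H|$ is composed with a rational pencil $|D|$. Its movable part is $kD$ with $k\ge P_{a_2}-1=\lfloor a_2/a_1\rfloor+1$. The class of $D$ is invariant, so $D\sim dH$, and $P_d\ge2$ gives $d\ge a_1$. Then $a_2\ge kd>a_2$, which is absurd.

Suppose now that $x_3$ is algebraic over $\CC(x_0,x_1,x_2)$.

\smallskip\noindent
\emph{The first eleven rows.} Here the largest index of $X$ is $r=a_3/2$. The image $T$ of $X$ in $\PP(1,a_1,a_2,a_3)$ is a surface. Its degree $d$ exceeds $a_3$, because $x_3\notin\CC[x_0,x_1,x_2]$. Let $\nu\colon\tilde X\to X$ be a resolution on which the map to $T$ is a morphism. Let $\Gamma$ be its general fiber and $L$ the pull-back of the $\QQ$-divisor class $\OOO(1)$. Then $L$ is nef and $\nu^*H-L$ is $\QQ$-effective. All non-zero coefficients of $\nu^*\{x_0=0\}$ are at least $1/r$, so $\nu^*H\cdot\Gamma\ge1/r$ (cf.\ \cite{CJ}). Therefore
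\[
\frac2{a_1a_2a_3}=H^3\ge\nu^*H\cdot L^2=\frac d{a_1a_2a_3}\,\nu^*H\cdot\Gamma\ge\frac d{a_1a_2a_3\,r}.
\]
So $d\le2r=a_3$, a contradiction.

\smallskip\noindent
\emph{The last five rows.} Here $a_1=1$. Since $\tau$ is not of type \type{C} or \type{D}, the pair $(X,|H|)$ is canonical \cite[Corollary 6.1.2]{Pr}. So a general $D\in|H|$ is a K3 surface with Du Val singularities. The Stein factorization of the function $x_2/x_0^{a_2}$ on $D$ has the form $D\dashrightarrow\PP^1\to\PP^1$. The second map has degree one, because $h^0(D,a_2H|_D)=P_{a_2}-P_{a_2-1}=2$. Hence
\[
(x_0:x_1:x_2)\colon X\dashrightarrow\PP(1,1,a_2)
\]
has irreducible general fiber. It follows that $x_3=h/g$, with coprime forms $g,h\in\CC[x_0,x_1,x_2]$ and $\deg g>0$.

Let $E\subset X$ be a prime divisor on which $g$ vanishes. Then $h$ vanishes on $E$ too, and $\{g=h=0\}$ is finite in $\PP(1,1,a_2)$. So after a linear change of $x_0,x_1$, two elements $x_1$ and $z$ vanish on $E$, where $z=x_0$ or $z=x_2-cx_0^{a_2}$. The orbit of $E$ is an invariant divisor contained in $\{x_1=0\}\in|H|$, so it equals this divisor. Since $z$ is invariant, $x_1$ divides $z$ in $R$. This is impossible, as $R_m\subset\CC[x_0,x_1]$ for $m<a_2$.

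\smallskip
Thus $R'=\CC[x_0,\dots,x_3]$ is a polynomial ring. By \eqref{eq-hilbert}, it coincides with $R$ in degrees less than $A$. Since $w$ is not invariant, $a=A$. The subspace $R'\oplus wR'$ has Hilbert series \eqref{eq-hilbert}, so it is all of $R$. The invariant element $w^2$ lies in $R'$, and $X=\Proj R$ is as stated.
\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{order}
Under the assumptions \textup{\ref{assume}}, if $(X,\frac1aS)$ is canonical, then $n\le66$.
\end{mtheorem}

\begin{proof}
We may assume that $n\ge3$. Let $a=p/q$ in lowest terms. If $a>1$, then $p\ge2$. Proposition \ref{inequality} and Lemma \ref{arith}(ii), (iv) give
\[
66^2>r_X\gamma\ge\tfrac14n^2a^2r_Xv\ge\tfrac14n^2p^2\ge n^2.
\]

Let $a=1$. Then $(X,S)$ is plt and $\pi^*(K_Q+B)=K_X+S\sim_\QQ0$. So $(Q,B)$ is plt \cite[Proposition 5.20]{KM}. The cyclic cover $\pi$ is totally ramified over $B$ and has no other branch divisors. By Kummer theory, $B\sim nL$ for a Weil divisor $L$. Let $Q'\to Q$ be the index one cover of the torsion class $K_Q+B$, and let $B'$, $L'$ be the pull-backs. The pair $(Q',B')$ is plt and $K_{Q'}+B'\sim0$. So the discrepancies of its exceptional divisors are non-negative integers. Hence $Q'$ is a canonical Fano threefold with $-K_{Q'}\sim nL'$, and Theorem \ref{known}(ii) applies.
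\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
If $\tau$ is of type \type{C} or \type{D}, apply Proposition \ref{fibrations}. Otherwise the model of Proposition \ref{model} is a $G\QQ$-Fano threefold with $(X,\frac1aS)$ canonical. Then $n\le66$ by Proposition \ref{order}. If the assumptions \ref{large} hold, Proposition \ref{hypersurface} gives \type{F^h}. If they fail, we have \type{F^s}.

In case \type{F^h} the quotient is a weighted projective space, so $X$ is a $G\QQ$-Fano threefold, and $a\ge9$. The assertions about overlaps now follow from Corollary \ref{NF}(i) and Proposition \ref{overlap}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{bounds}}]
We may assume that \ref{large} holds. Proposition \ref{hypersurface} applies to every $G\QQ$-Fano model of $\tau$. In Table \ref{T1}, the maxima of $P_{A-1}$ and $A(A-1)^2v$ are $56$ and $200$. Both occur only in the row $(1,6,14)$. Among the rows with $P_1=1$, that is, with $a_1>1$, the maximum of $P_{A-1}$ is $34$. Now use \eqref{eq-invariants} and Example \ref{ex-main}.
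\end{proof}

\end{document}
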